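\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\RG}{\mathcal{G}(n,r)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Two Cops Suffice on Random Geometric Graphs\\ of Polylogarithmic Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cop number of a graph is the smallest number of pursuers who can catch an evader when all of them move along edges at the same speed. We study it in the random geometric graph on $n$ uniform points in a square of area $n$, where points within distance $r$ are adjacent. This graph becomes connected when $r$ is of order $\sqrt{\log n}$. Beveridge, Dudek, Frieze and M\"uller (2012) proved that two cops suffice once $r$ is of order $(n\log n)^{1/4}$, and left open whether this is tight. We prove that, with high probability, two cops suffice for every $r\ge\log^8 n$. This locates the radius at which two cops become enough up to a polylogarithmic factor. Our cops win in a number of rounds proportional to the diameter, which is optimal. The main step shows that a cop who leads the robber by a small fraction of $r$ can keep that lead across the whole square. We prove it by measuring progress with a hybrid of graph distance and Euclidean distance, and by letting the cop choose among many independent fair races between two growing balls.
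\end{abstract}

\section{Introduction}

Pursuit and evasion has been studied in two rather different settings. In the continuous one, going back to the problem of the lion and the man, the players move in a region of the plane and strategies are built from angles and distances. In the discrete one they move on a graph, and strategies are built from shortest paths and retractions. A random geometric graph belongs to both. It is a graph, but from far away it looks like a piece of the plane, and it is natural to expect planar strategies to work on it.

The difficulty is that pursuit at equal speeds leaves no room for error. A cop who wants to step to a given point must settle for a vertex near it, and so he falls slightly behind in every round. If the graph is very dense, the game ends before these losses matter. If it is sparse, they add up to many times the length of an edge. In this paper we show how the cops can avoid accumulating them.

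\subsection{The model.}
Place $n$ independent uniform points in a square of area $n$, and join two of them if their Euclidean distance is at most $r=r(n)$. We write $G\in\RG$ for the resulting graph. Its typical degree is about $\pi r^2$ when $r=o(\sqrt n)$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. The threshold for connectivity is $r_c=\sqrt{\log n/\pi}$, and a constant factor below it the number of isolated vertices tends to infinity~\cite{Penrose}. To translate to the unit square, divide $r$ by $\sqrt n$.

\subsection{The pursuit problem.}
In the game of Cops and Robbers~\cite{NW,Quilliot,AF}, each of $k$ cops chooses a vertex of $G$, and then the robber chooses one. The two sides then alternate, with full information. On a side's turn, each of its members stays put or crosses one edge. The cops win if one of them reaches the robber's vertex. The \emph{cop number} $c(G)$ is the least $k$ for which they can force this. We call a cop ``he'' and the robber ``she''. Our cops skip their first turn, so a \emph{round} consists of a robber move followed by the cops' reply.

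Two cops suffice on a square grid. We ask how large $r$ must be for two cops to suffice on $G\in\RG$. Every component needs its own cop, so $r\ge(1-o(1))r_c$ is necessary.

\subsection{Our contribution and previous work.}
The closest earlier work is that of Beveridge, Dudek, Frieze and M\"uller~\cite{BDFM}. They proved that every connected geometric graph in the plane has cop number at most $9$, and that some have cop number $3$ (see also~\cite{Bergh,HMS}). For $G\in\RG$ they showed that, for suitable constants $K_i$, w.h.p.
\[
\begin{array}{ll}
c(G)\le2 & \text{if } r\ge K_1(n\log n)^{1/4},\\
c(G)=1 & \text{if } r\ge K_2\,n^{3/10}(\log n)^{1/5},\\
c(G)\ge2 & \text{if } r\le K_3\log n .
\end{array}
\]
Alon and Pra\l at~\cite{AP} proved the second statement independently and extended it to higher dimensions. The authors of~\cite{BDFM} left open whether their bounds for more than one cop are tight, and we know of no later improvement of the first statement.

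We prove in Theorem~\ref{thm:main} that
\[
c(G)\le 2\quad\text{w.h.p.\ whenever}\quad r\ge\log^8n,
\]
and that the two cops win within $O(1+\sqrt n/r)$ rounds. The required degree drops from order $\sqrt{n\log n}$ to order $\log^{16}n$. The condition on $r$ is optimal except for the power of the logarithm. We do not settle the remaining window between $r_c$ and $\log^8n$.

At the top level our strategy resembles that of~\cite{BDFM}: two cops approach from perpendicular directions and drive the robber into a wall. Their cops imitate a continuous strategy and lose up to $O(\sqrt{\log n})$ in each of $O(\sqrt n/r)$ rounds. The total loss must be a small fraction of $r$, and this is what produces the exponent $1/4$. Sharper estimates of the loss per round, such as those of~\cite{DMPP,DDHM}, make the total $o(r)$ only when $r\gg n^{3/14}$. To go further we must compare the cop with what the robber can do \emph{in the graph}, and we must do so with a resolution much finer than $r$. Graph distance is an integer and has no such resolution.

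We take the way out from the work of Dani, D\'iaz, Hayes and Moore~\cite{DDHM} on reconstructing vertex positions. They observed that graph distance is accurate for pairs whose Euclidean distance is just below a multiple of $r$. They then obtained errors far below $r$ from a \emph{hybrid} distance, which uses a graph path for most of the way and a short Euclidean segment for the rest. We work with the balls of such a hybrid distance, and with paths that stay just inside their boundaries at every step.

On these balls we build a selection argument. Suppose that the cop leads the robber by a fraction of $r$. The boundaries of their two balls then advance through disjoint parts of the plane, so the race between them is fair. In a given direction, with probability at least $1/2$, the cop's lead does not shrink noticeably before it has grown noticeably. Slightly different directions give independent races, and the cop is the one who picks the direction. With $O(\log n)$ directions to choose from, he can always pick a race that he does not lose. This argument needs no estimate of the time constant or of the fluctuations of graph distances.

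\subsection{Other related work.}
Discrete-time versions of the lion and man problem are analyzed in~\cite{Sgall,KR}. The idea that a cop on a shortest path cannot be outrun is due to Aigner and Fromme~\cite{AF}. Li, M\"uller and Pra\l at~\cite{LMP} studied the cop number when edges are deleted at random, and Lichev, Mitsche and Pra\l at~\cite{LiMiP} studied the localization game. M\"uller and Stehl\'ik~\cite{MS} connected the one-cop game to the topology of random Vietoris--Rips complexes. For the large-scale metric structure of sparse random geometric graphs, see~\cite{DGM}. Two of our tools have relatives in first-passage percolation: controlling the direction of a geodesic one scale at a time~\cite{HN}, and comparing growth from two nearby sources~\cite{HP}. Our proofs use only standard properties of Poisson processes.

\subsection{Organization of the paper.}
Section~\ref{sec:prelim} defines hybrid balls and their \emph{shallow} points, and shows that shallow points are reached by nearly straight paths. Section~\ref{sec:lead} shows how a cop keeps a lead. We treat a nearby robber first, then a distant one, and then combine the two methods. Section~\ref{sec:pursuit} gives the two-cop strategy and proves the main theorem. Section~\ref{sec:conclusion} lists open problems.

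\section{Preliminaries}\label{sec:prelim}

\subsection{The Poisson model}
We assume that $n$ is large and $\log^8n\le r\le\sqrt n$. From now on we divide all lengths by $r$. Edges then have length at most $1$, and the square is $Q=[-L/2,L/2]^2$ with $L=\sqrt n/r\ge1$. We write $|x|$ for the Euclidean norm and $B(x,R)$ for a closed disk.

Let $\cP$ be a Poisson process of intensity $r^2$ on the whole plane, and let $H$ be the graph joining points of $\cP$ at distance at most $1$. We call the points of $\cP$ \emph{vertices}. Conditioned on $|\cP\cap Q|=n$, the subgraph induced by $\cP\cap Q$ is our graph $G$. A \emph{walk} in $H$ is allowed to stay put.

We use four small parameters:
\begin{equation}\label{eq:params}
\eps=\frac{10\sqrt{\log n}}{r},\qquad
\theta=20\sqrt\eps\,\log n,\qquad
\Theta=100\,\theta\log^2n,\qquad
\eta=\Theta^{1/3}.
\end{equation}
Each is $o(1)$ times the next. Our assumption on $r$ gives $\Theta=O(\log^{-3/4}n)$, so $\eta\to0$ and $\Theta^2\log n\to0$. The letter $\Theta$ always denotes this parameter.

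Let $\cD$ be the event that every point of $B(0,n^2)$ is within distance $\eps$ of a vertex. At most $n^5$ cells of a grid of mesh $\eps/2$ meet this disk, and each is empty with probability $n^{-25}$. Hence $\cD$ fails with probability at most $n^{-20}$. We assume $\cD$ unless we say otherwise. All paths below start in $B(0,2n)$ and have at most $n$ steps, so they stay well inside $B(0,n^2)$.

\subsection{Hybrid balls and shallow points}

\begin{definition}
For $w\in\R^2$, put $V_0(w)=\{w\}$ and, for $j\ge1$,
\[
U_j(w)=\bigcup_{p\in V_{j-1}(w)}B(p,1),\qquad V_j(w)=\cP\cap U_j(w).
\]
We call $U_j(w)$ a \emph{hybrid ball}. A point of $U_j(w)$ is \emph{shallow} if its distance from the complement of $U_j(w)$ is at most $3\eps$.
\end{definition}

Thus $U_j(w)$ is the compact set of points that can be reached from $w$ by $j-1$ hops to vertices, followed by a free Euclidean segment of length at most $1$. If $p\in V_i(w)$ then $U_m(p)\subseteq U_{i+m}(w)$. Also
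\begin{equation}\label{eq:sandwich}
B\big(w,(1-2\eps)j\big)\subseteq U_j(w)\subseteq B(w,j).
\end{equation}
For the first inclusion, cut a segment into $j$ equal pieces and move each cut point to a vertex within $\eps$ of it.

A \emph{front path} from $w$ is a sequence $p_0=w,p_1,\dots,p_j$ in which $p_1,\dots,p_{j-1}$ are vertices, every step $p_i-p_{i-1}$ has length at most $1$, and $p_i$ is shallow in $U_i(w)$ for all $1\le i\le j$. Every initial segment of a front path is a front path.

\begin{lemma}\label{lem:front}
Every shallow point of $U_j(w)$ is the endpoint $p_j$ of a front path from $w$. Every front path satisfies
\begin{equation}\label{eq:straight}
\left|\,p_i-p_{i-1}-\frac{p_j-w}{j}\right|\le\theta\qquad(1\le i\le j).
\end{equation}
\end{lemma}

\begin{proof}
We build the path backwards. Given a shallow point $p_i$ of $U_i(w)$, let $p_{i-1}$ be a point of $V_{i-1}(w)$ nearest to it. Then $1-3\eps\le|p_i-p_{i-1}|\le1$. Suppose that $i\ge2$ and $p_{i-1}$ is not shallow, so that $B(p_{i-1},3\eps)\subseteq U_{i-1}(w)$. Move a distance $2\eps$ from $p_{i-1}$ towards $p_i$, and take a vertex within $\eps$ of the point reached. This vertex lies in $V_{i-1}(w)$ and is nearer to $p_i$, a contradiction. So the construction gives a front path.

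Now take any front path and indices $a<b$. By~\eqref{eq:sandwich}, $U_b(w)$ contains the disk of radius $(1-2\eps)(b-a)$ about $p_a$. Since $p_b$ is shallow,
\[
|p_b-p_a|\ge(1-2\eps)(b-a)-3\eps\ge(1-5\eps)(b-a).
\]
So the average $s_J$ of any block $J$ of consecutive steps has norm at least $1-5\eps$. The mean square distance of the steps in $J$ from $s_J$ is therefore at most $1-|s_J|^2\le10\eps$. If a sub-block $J'$ contains at least half of $J$, the Cauchy--Schwarz inequality gives $|s_{J'}-s_J|\le\sqrt{20\eps}$. We can pass from the whole path to any single step by at most $\lceil\log_2n\rceil$ such halvings, and $\lceil\log_2n\rceil\sqrt{20\eps}\le\theta$.
\end{proof}

\section{Keeping a Lead Shorter than One Edge}\label{sec:lead}

Throughout this section $f$ is a unit vector and $\xi\in(0,1/4]$ is a constant. If the cop is at $w$ and the robber is at $v$, we call $z=w-v$ the \emph{offset} and $\ip zf$ the cop's \emph{lead} in direction $f$. Here the cop may use all of $H$.

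\subsection{Comparing two balls}

Our first lemma says that a walker who starts behind a front path cannot overtake it. The tolerances at the two ends do not depend on the length of the path. This is why errors will not accumulate.

\begin{lemma}\label{lem:compare}
Let $x$ be shallow in $U_j(w)$, with $|x-w-jf|\le\Theta j$. Suppose that either $v=w$ or
\[
\ip{w-v}{f}\ge5\Theta\,(1+|w-v|).
\]
Then every $x'\in U_j(v)$ satisfies
\[
\ip{x'-x}{f}<5\Theta\,(1+|x'-x|).
\]
\end{lemma}

\begin{proof}
Suppose that $x'$ violates the conclusion. Moving $x'$ in direction $f$ preserves the violation, so we may assume that $x'$ is on the boundary of $U_j(v)$. Let $q_0=v,\dots,q_j=x'$ be a front path. We will reroute its two ends to show that $x$ is not shallow in $U_j(w)$.

Put $A=w-v$ and $A'=x'-x$. Let $a=1+|A|$ if $v\ne w$, let $a=0$ if $v=w$, and let $a'=1+|A'|$. Then $\ip Af\ge5\Theta a$ and $\ip{A'}f\ge5\Theta a'$. The vector $(x-w)/j$ has norm at least $1-5\eps$ and is within $\Theta$ of $f$, so $\ip{x-w}f\ge(1-\Theta^2)j$. On the other hand, $x'-v=A+(x-w)+A'$ has norm at most $j$. Therefore
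\begin{equation}\label{eq:long}
a+a'\le\Theta j/5 .
\end{equation}
It follows that $(x'-v)/j$ is within $6\Theta/5$ of $f$. By~\eqref{eq:straight}, every step $q_i-q_{i-1}$ is within $3\Theta$ of $f$.

Let $m=\lceil a/\Theta\rceil$ and $m'=\lceil a'/\Theta\rceil$. Then $m\Theta/2\le a\le m\Theta$, and likewise for $m'$ and $a'$. By~\eqref{eq:long}, $m+m'\le2j/5$. The vector $S=q_m-q_0$ has $|S|\le m$ and
\[
\ip SA\ge m\ip Af-3\Theta m|A|\ge2\Theta ma .
\]
Hence
\[
|q_m-w|^2=|S-A|^2\le m^2-4\Theta ma+a^2\le m^2-3\Theta ma\le\big(1-\tfrac32\Theta^2\big)m^2 ,
\]
and so $|q_m-w|\le(1-6\eps)m$. By~\eqref{eq:sandwich}, $q_m\in V_m(w)$; this is trivial when $m=0$. Following the path, we get $q_{j-m'}\in V_{j-m'}(w)$.

The same computation, applied to $x-q_{j-m'}=(q_j-q_{j-m'})-A'$, gives $|x-q_{j-m'}|\le(1-6\eps)m'$. By~\eqref{eq:sandwich} again,
\[
B(x,4\eps)\subseteq U_{m'}(q_{j-m'})\subseteq U_j(w),
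\]
which contradicts the shallowness of $x$.
\end{proof}

\subsection{Short range: Choosing a race}

Lemma~\ref{lem:compare} stops the robber from getting ahead, but it allows her to draw level. The next lemma lets the cop keep almost all of his lead over a nearby robber. Apart from $\cD$, it is the only probabilistic statement that we need.

\begin{lemma}\label{lem:race}
Fix $f$. With probability at least $1-n^{-3}$, the event $\cD$ holds and every vertex $w\in B(0,n)$ has the following property. There is a walk $p_0=w,p_1,\dots,p_m$ in $H$, with $1\le m\le n$ and all steps within $2\Theta$ of $f$, such that every walk $v_0,\dots,v_m$ in $H$ with
\[
\ip{w-v_0}f\ge\xi\qquad\text{and}\qquad|w-v_0|\le1/\eta
\]
has offsets $z_j=p_j-v_j$ satisfying
\begin{align}
\ip{z_j}f&\ge\xi-2\eta-5\Theta|z_j| &&\text{for all } j<m,\label{eq:nodip}\\
\ip{z_m}f&\ge\xi+\eta/2-5\Theta|z_m| &&\text{if } m<n.\label{eq:gain}
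\end{align}
\end{lemma}

\begin{proof}
Let $\xi'=\xi-\eta/4$ and $w'=w-\xi'f$. The point $w'$ will stand in for all the possible starting points $v_0$. We race the balls around $w$ against those around $w'$ in each of $J=\lceil10\log n\rceil$ narrow cones.

Use coordinates $(t,y)$ in which $f=(1,0)$. For $1\le k\le J$ and $1\le j\le n$, put
\[
\alpha=5k\,\theta\log n,\qquad
\beta_j=\theta\sum_{i=j}^n\frac1i,\qquad
I_j=\big[(\alpha-\beta_j)j,\ (\alpha+\beta_j)j\big].
\]
The intervals $I_1,\dots,I_n$ describe the $k$th cone, and we suppress $k$ from the notation. We have $\beta_j\le2\theta\log n$ and $I_j\subseteq[0,\,0.6\,\Theta j]$. From $I_j$ to $I_{j+1}$ the endpoints increase by $\alpha\pm(\beta_{j+1}-\theta)>0$. So for each $y$, the indices $j$ with $y\in I_j$ are consecutive.

\medskip\noindent
\emph{Step 1: each front obeys a local recursion.}
Assume $\cD$, and put the origin at $o\in\{w,w'\}$. Define the \emph{front} of $o$ at time $j$ by
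\[
h_j(y)=\max\{t:(t,y)\in U_j(o)\}\qquad(y\in I_j).
\]
It satisfies
\begin{equation}\label{eq:regular}
(1-\Theta^2)j\le h_j\le j\ \text{ on } I_j,
\qquad
h_j\ge h_{j-1}+\tfrac34\ \text{ on } I_{j-1}\cap I_j\ \text{ if } j\ge2.
\end{equation}
The first part follows from~\eqref{eq:sandwich}. The second holds because every point of $U_{j-1}(o)$ is within $2\eps$ of a vertex in $V_{j-1}(o)$.

Let $q_i=(t_i,y_i)$, for $0\le i\le j$, be a front path from $o$ to a point $(h_j(y),y)$ with $y\in I_j$. By~\eqref{eq:regular} and~\eqref{eq:straight}, its steps are within $\Theta$ of $f$. We claim that
\begin{equation}\label{eq:incone}
y_i\in I_i\qquad\text{and}\qquad h_i(y_i)-6\Theta\le t_i\le h_i(y_i)\qquad(1\le i\le j).
\end{equation}
Applying~\eqref{eq:straight} to $q_0,\dots,q_{i+1}$ gives $|q_i/i-q_{i+1}/(i+1)|\le\theta/i=\beta_i-\beta_{i+1}$. So $y_i\in I_i$, by downward induction on $i$. The bound on $t_i$ follows from Lemma~\ref{lem:compare}, with both walkers starting at $o$, $x=q_i$ and $x'=(h_i(y_i),y_i)$.

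Consider the strip just behind the front,
\[
S_j=\{(t,y):y\in I_j,\ h_j(y)-\eta\le t\le h_j(y)\}.
\]
It is contained in $U_j(o)$. Indeed, the last step $q_j-q_{j-1}$ above is within $\Theta$ of $f$, so the segment from $q_j-\eta f$ to $q_j$ lies in $B(q_{j-1},1)$. Conversely, by~\eqref{eq:incone}, every point of the front at time $j+1$ is within distance $1$ of a vertex in $S_j$. Thus $h_1(y)=\sqrt{1-y^2}$ and
\begin{equation}\label{eq:recursion}
h_{j+1}(y)=\max\Big\{\bar t+\sqrt{1-(y-\bar y)^2}\ :\ (\bar t,\bar y)\in\cP\cap S_j,\ |y-\bar y|\le1\Big\}.
\end{equation}

\medskip\noindent
\emph{Step 2: the race is fair.}
In this step and the next we do not assume $\cD$, and we regard $w$ as a fixed point. We take~\eqref{eq:recursion} as the definition of the fronts, with $\max\emptyset=-\infty$. Write $h_j$ for the front of $w$ and $h'_j$ for that of $w'$, each measured from its own origin. The race ends at the first time $m$ at which one of the following happens:
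\begin{itemize}
\item one of $h_m,h'_m$ violates~\eqref{eq:regular};
\item $\sup_{I_m}|h_m-h'_m|\ge\eta$;
\item $m=n$.
\end{itemize}
The race is \emph{lost} if $h_m$ and $h'_m$ both satisfy~\eqref{eq:regular} and
\[
\sup_{I_m}\,(h'_m-h_m)\ \ge\ \eta\ >\ \sup_{I_m}\,(h_m-h'_m).
\]

The strips of $w$ and $w'$ at the times $j<m$ are pairwise disjoint subsets of the plane. To check this, fix $y$ and measure $t$ from $w$. If $y\in I_j$, the two strips at time $j$ meet the line at height $y$ in subsets of
\[
\big[h_j(y)-\eta,\ h_j(y)\big]\qquad\text{and}\qquad
\big[h_j(y)-\xi'-2\eta,\ h_j(y)-\xi'+\eta\big].
\]
These intervals are disjoint because $2\eta<\xi'$. Both lie in $[h_j(y)-\frac12,h_j(y)]$, and $h_j(y)$ increases by at least $\frac34$ from one time to the next.

Now reveal $\cP$ in the two strips at time $1$, then in those at time $2$, and so on until the race ends. Each new pair of strips is determined by what we have seen, and the two strips are disjoint from each other and from all earlier ones. Given the past, they therefore contain independent Poisson processes of intensity $r^2$. So the two fronts evolve by the same rule, with independent randomness. They start equal, and the stopping rule treats them alike. Hence the law of $(h_j,h'_j)_{j\le m}$ is unchanged when $h$ and $h'$ are exchanged. The event that the race is lost is disjoint from its image under this exchange, so it has probability at most $1/2$.

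\medskip\noindent
\emph{Step 3: different cones are independent.}
In coordinates centered at $w$, the race in the $k$th cone depends only on the part of $\cP$ in the deterministic set
\[
Z_k=\bigcup_{j\le n}\Big[(1-\Theta^2)j-\tfrac12,\ j\Big]\times I_j .
\]
Suppose that a point $(t,y)$ lies in two of these sets, with time indices $j\le j'$. Then $j'-j\le\Theta^2j'+\frac12$. Since $j'-j$ is an integer, this implies $j'-j\le2\Theta^2j'$. Therefore
\[
\Big|\frac yj-\frac y{j'}\Big|=\frac yj\cdot\frac{j'-j}{j'}\le2\Theta^3<\theta\log n,
\]
where the last inequality uses $\Theta^2\log n\to0$. But the ranges of slopes of two different cones are at least $\theta\log n$ apart. So the sets $Z_k$ are disjoint, and the probability that all $J$ races are lost is at most $2^{-J}$.

No $Z_k$ contains $w$. By the Mecke equation~\cite{LP}, the expected number of vertices $w\in B(0,n)$ that lose all their races is at most $\pi n^2r^2\,2^{-J}\le\pi n^{3-6.9}$. Hence, with probability at least $1-n^{-3}$, there is no such vertex and $\cD$ holds.

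\medskip\noindent
\emph{Step 4: the cop's walk.}
Assume this event, and choose a race of $w$ that is not lost. By Step~1 its fronts are the true fronts, and they never violate~\eqref{eq:regular}. So if $m<n$, there is a $y\in I_m$ with $h_m(y)-h'_m(y)\ge0.9\,\eta$. If $m=n$, take any $y\in I_m$. Let $q_j=(t_j,y_j)$ be a front path from $w$ to $(h_m(y),y)$. Put $p_j=q_j$ for $j<m$, and let $p_m$ be a vertex in $B(q_{m-1},1)$ within $2\eps$ of $q_m$. All steps of this walk are within $2\Theta$ of $f$.

Let $x_j$ be the point of the front of $w'$ at time $j$ and height $y_j$. Then $q_j=x_j+g_jf$, where $g_j=\xi'+t_j-h'_j(y_j)$. By~\eqref{eq:incone} and the stopping rule,
\[
g_j\ge\xi'-\eta-6\Theta\quad(1\le j<m),\qquad\quad
g_m\ge\xi'+0.9\,\eta\quad\text{if } m<n .
\]
Since $\Theta=\eta^3$, we have
\[
\ip{w'-v_0}f\ge\eta/4\ge5\Theta(2+1/\eta)\ge5\Theta(1+|w'-v_0|).
\]
We may therefore apply Lemma~\ref{lem:compare} to $x_j\in U_j(w')$ and $v_j\in U_j(v_0)$. It gives $\ip{x_j-v_j}f>-5\Theta(1+|x_j-v_j|)$. As $p_j$ is within $2\eps$ of $x_j+g_jf$, it follows that whenever $g_j\ge0$,
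\[
\ip{z_j}f\ge(1-5\Theta)g_j-6\Theta-5\Theta|z_j| .
\]
Substituting the bounds on $g_j$ proves~\eqref{eq:nodip} and~\eqref{eq:gain}. The case $j=0$ holds by assumption.
\end{proof}

\subsection{Long range: Gaining a whole step}

When the robber is far away, no race is needed. By turning slightly away from her, the cop gets more than one full step ahead, and a front path preserves such a lead.

\begin{lemma}\label{lem:far}
Let $w,v_0\in B(0,n)$ be vertices whose offset $z=w-v_0$ satisfies $|z|\ge1/\eta$ and $\ip zf\ge-\eta|z|$. There is a walk $p_0=w,\dots,p_{n-1}$ in $H$, with all steps within $11\eta$ of $f$, such that for every walk $v_0,v_1,\dots$ in $H$ the offsets $z_j=p_j-v_j$ satisfy
\[
\ip{z_j}f\ge\tfrac12-11\eta|z_j|\qquad(1\le j<n).
\]
\end{lemma}

\begin{proof}
Let $f'$ be the unit vector in the direction of $f+5\eta z/|z|$. Then $|f'-f|\le10\eta$ and $\ip z{f'}\ge3\eta|z|$. Let $p_n$ be the last point of $U_n(w)$ on the ray from $w$ in direction $f'$, and take a front path to it. By~\eqref{eq:sandwich} and~\eqref{eq:straight}, its steps are within $\theta+2\eps\le\Theta$ of $f'$.

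Even after her first step, the robber is behind $w$:
\[
\ip{w-v_1}{f'}\ge3\eta|z|-1\ge2\eta|z|\ge5\Theta(1+|w-v_1|).
\]
For $j\ge2$ we have $v_j\in U_{j-1}(v_1)$, so Lemma~\ref{lem:compare} in direction $f'$ gives
\[
\ip{v_j-p_{j-1}}{f'}<5\Theta(1+|v_j-p_{j-1}|)\le5\Theta(2+|z_j|).
\]
This also holds for $j=1$, where the left side is negative. Since $\ip{p_j-p_{j-1}}{f'}\ge1-\Theta$, we obtain $\ip{z_j}{f'}\ge1-11\Theta-5\Theta|z_j|$. Replacing $f'$ by $f$ costs at most $10\eta|z_j|$.
\end{proof}

\subsection{Combining the two ranges}

\begin{theorem}\label{thm:escort}
Assume the event of Lemma~\ref{lem:race} for $f$. Suppose that the cop and the robber are at vertices in $B(0,n/2)$, that the robber is about to move, and that the cop's lead in direction $f$ is at least $\xi$. Then the cop has a strategy for the next $n/2$ rounds in which each of his steps is within $11\eta$ of $f$, and after each round the offset $z$ satisfies
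\[
\ip zf\ge\xi-11\eta\,(1+|z|).
\]
\end{theorem}

\begin{proof}
The cop plays in stages. At the start of each stage, one of the following will hold:
\[
\text{(a)}\ \ |z|\le1/\eta\ \text{ and }\ \ip zf\ge\xi;
\qquad\quad
\text{(b)}\ \ |z|>1/\eta\ \text{ and }\ \ip zf\ge-\eta|z| .
\]
This is true initially. In case (b) he follows the walk of Lemma~\ref{lem:far} for all the remaining rounds. In case (a) he follows the walk of Lemma~\ref{lem:race}. If he reaches its end then $m<n$, so~\eqref{eq:gain} holds. This implies (b) if $|z_m|>1/\eta$. Otherwise it implies (a), because $5\Theta/\eta=5\eta^2\le\eta/2$. The bounds on the steps and on the lead come from the two lemmas.
\end{proof}

We call this strategy \emph{escorting} the robber in direction $f$. The cop may abandon an escort at any time.

\section{The Pursuit Strategy}\label{sec:pursuit}

We first describe two \emph{virtual} cops who may use all of $H$, while the robber stays in $Q$. We then show that real cops can follow them without leaving $Q$. Fix the absolute constants
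\[
\gamma=10^{-4},\qquad\xi=\gamma^4,\qquad\rho=\gamma^5 .
\]
A virtual cop \emph{traps} the robber if, just after her move, she is within distance $1-\rho$ of him.

\subsection{Holding a bearing}

Each cop is assigned a unit vector $u$, and he tries to keep his offset nearly parallel to $u$. Let $e$ be a unit vector perpendicular to $u$, and define
\[
f_\pm=\gamma u\pm\sqrt{1-\gamma^2}\;e,\qquad
W=\{z:\ip z{f_+}\ge\xi\ \text{ and }\ \ip z{f_-}\ge\xi\}.
\]
The set $W$ is a narrow wedge with axis $u$ and tip $z^*=\gamma^3u$. If $z\in W\setminus\{z^*\}$, the unit vectors along $z$ and along $z-z^*$ are both within $2\gamma$ of $u$. We measure the cop's progress by
\[
\Psi(z)=\ip zu+\gamma^{-3}\dist(z,W),
\]
which is nonnegative. We call a robber step $s$ \emph{helpful} to this cop if $\ip su\ge1/10$ or $|s|\le1/2$.

\begin{lemma}\label{lem:bearing}
Assume the event of Lemma~\ref{lem:race} for $f_+$ and for $f_-$. Suppose that the virtual cop starts in $B(0,n/4)$, with offset in $W$. He has a strategy for $n/4$ rounds such that the following hold in each round, until he traps the robber.
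\begin{enumerate}
\item[(i)] $\Psi$ increases by at most $3\gamma$.
\item[(ii)] If the robber's step is helpful, $\Psi$ decreases by at least $1/25$.
\item[(iii)] His step has length at most $1-\rho/2$, or it is within $11\eta$ of $f_+$ or $f_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be the offset at the start of a round, $s$ the robber's step, $\tilde z=z-s$ the offset after her step, and $z'$ the offset after the cop's reply. Let $z^0$ and $q$ be the points of $W$ nearest to $z$ and to $\tilde z$, respectively. Put $\delta=|z^0-z|$ and $d=|q-\tilde z|$, so that $d\le1+\delta$. We assume that she is not trapped, that is, $|\tilde z|>1-\rho$.

The cop will make either a \emph{free step} or an \emph{escort step}. We maintain the following invariant.
\begin{quote}
Initially, and after a free step, $z\in W$. After an escort step in one of the directions $f_\pm$, the lead in the other direction is at least $\xi$, and $\dist(z,W)\le33\eta(1+|z|)$.
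\end{quote}
In particular, if $|z|\le3+\delta$ then $\delta=O(\eta)$.

\medskip\noindent
\emph{Case 1: $d>1-\rho$. The cop makes an escort step.}
Since $q$ is the nearest point of $W$ to $\tilde z$, we can write $q-\tilde z=af_++bf_-$ with $a,b\ge0$. Hence $\ip q{q-\tilde z}\ge\xi(a+b)\ge\xi d$.

We first show that $|q|>\gamma^2$. If not, then $|z|\le|q|+d+1\le3+\delta$, so $d\le1+O(\eta)$. Then
\[
|\tilde z|^2\le|q|^2-2\xi d+d^2\le\xi-2\xi(1-\rho)+1+O(\eta)\le(1-\rho)^2,
\]
and the robber would be trapped.

So $q$ is not the tip of $W$. It follows that $q=\tilde z+df$ and $\ip qf=\xi$ for one $f\in\{f_+,f_-\}$. The other direction $\bar f$ satisfies
\begin{equation}\label{eq:other}
\ip q{\bar f}=2\gamma\ip qu-\xi\ge\gamma|q|-\xi\ge2\xi .
\end{equation}
If the cop's previous step was an escort step in direction $f$, he continues that escort. Otherwise the invariant gives $\ip zf\ge\xi$, and he begins a new escort in direction $f$, counting $s$ as the robber's first step. In either case Theorem~\ref{thm:escort} gives (iii), and
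\begin{equation}\label{eq:escortstep}
\big|z'-q-(1-d)f\big|\le11\eta .
\end{equation}

We check the invariant. We have $1-d<\rho$ and $\ip f{\bar f}<0$. So~\eqref{eq:other} gives $\ip{q+(1-d)f}{\bar f}\ge2\xi-\rho$, and hence $\ip{z'}{\bar f}\ge\xi$. It also shows that $q+(1-d)f\in W$ when $d\le1$. Therefore
\begin{equation}\label{eq:newdist}
\dist(z',W)\le\max\{d-1,0\}+11\eta .
\end{equation}
By Theorem~\ref{thm:escort} and~\eqref{eq:escortstep},
\[
\xi-11\eta(1+|z'|)\le\ip{z'}f\le\xi+1-d+11\eta .
\]
This bounds $d-1$, and~\eqref{eq:newdist} then gives $\dist(z',W)\le33\eta(1+|z'|)$.

It remains to bound the change in $\Psi$. Put $\ell=|s-f|$. We have $\delta\ge\xi-\ip zf=d-\ip sf$, and $1-\ip sf\ge\ell^2/2$ because $|s|\le1$. By~\eqref{eq:newdist},
\[
\dist(z',W)-\delta\le(d-1+\rho+11\eta)-(d-\ip sf)\le-\ell^2/2+\rho+11\eta .
\]
Also $|z'-z|\le\ell+11\eta$. Thus
\[
\Psi(z')-\Psi(z)\le\ell-\frac{\ell^2}{2\gamma^3}+\gamma^2+o(1).
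\]
The right side is at most $\gamma$ for every $\ell$. If $s$ is helpful then $\ell\ge1/10-\gamma$, and the right side is below $-1$. This proves (i) and (ii).

\medskip\noindent
\emph{Case 2: $d\le1-\rho$. The cop makes a free step.}
Call a point of $W\cap B(\tilde z,1-\rho)$ \emph{available}, and let $\hat z$ be an available point that minimizes $\ip{\hat z}u$. The cop moves to a vertex whose offset $z'$ is within $\eps$ of $\hat z+(\eps/\gamma)u$. Then $z'\in W$, his step has length at most $1-\rho/2$, and $\Psi(z')=\ip{\hat z}u+o(1)$.

If $\delta\ge3\gamma^3$, then $\Psi(z')-\Psi(z)\le|z'-z|-3\le-1$ and we are done. So assume that $\delta<3\gamma^3$. Since $\Psi(z)\ge\ip zu$, it is enough to exhibit available points with small $u$-coordinate.

We begin with (i). If $\ip su\le-\gamma$, then $z^0+\gamma u$ is available, because
\[
|z^0+\gamma u-\tilde z|\le|s+\gamma u|+\delta\le\sqrt{1-\gamma^2}+3\gamma^3\le1-\rho .
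\]
If $\ip su>-\gamma$, we use the available point $q$. It equals $z^*$ or $\tilde z+df_\pm$, so $\ip qu\le\max\{\ip{z^0}u,\ \ip{\tilde z}u+\gamma\}$. In both cases $\ip{\hat z}u\le\ip zu+2\gamma$, which gives (i).

For (ii), let $s$ be helpful. If $\hat u$ is a unit vector within $2\gamma$ of $u$ and $0\le\tau\le0.06$, then
\begin{equation}\label{eq:helpful}
|s-\tau\hat u|\le1-\tau/20 .
\end{equation}
This is clear if $|s|\le1/2$. Otherwise $|s-\tau\hat u|^2\le1-2\tau(1/10-2\gamma)+\tau^2\le1-\tau/10$.

Suppose that $|z^0-z^*|<1/20$. Then $\gamma^3\le|z^0|\le0.06$ and $\delta=O(\eta)$. Taking $\tau\hat u=z^0$ in~\eqref{eq:helpful} gives $|\tilde z|\le1-\gamma^3/20+O(\eta)\le1-\rho$, so the robber would be trapped.

Hence $|z^0-z^*|\ge1/20$. Let $\hat u$ be the unit vector along $z^0-z^*$. The point $z^0-\hat u/20$ lies in $W$. By~\eqref{eq:helpful} it is within $1-1/400+3\gamma^3$ of $\tilde z$, so it is available. Therefore
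\[
\Psi(z')-\Psi(z)\le-\frac{1-2\gamma}{20}+3\gamma^3+o(1)\le-\frac1{25}.\qedhere
\]
\end{proof}

\subsection{Staying inside the square}

We give the two cops the bearings
\[
u_1=(1,1)/\sqrt2\qquad\text{and}\qquad u_2=(-1,1)/\sqrt2 .
\]
With this choice every escort step is nearly diagonal. Its projection onto a wall of $Q$ is therefore short enough for a real cop to follow.

\begin{lemma}\label{lem:wall}
There is a map $\pi$ from the vertices in $B(0,n)$ to the vertices in $Q$ with the following properties.
\begin{enumerate}
\item[(i)] If the step from $w$ to $w'$ is as in Lemma~\ref{lem:bearing}(iii), for $u=u_1$ or $u=u_2$, then $|\pi(w)-\pi(w')|\le1$.
\item[(ii)] If $v\in Q$ and $|w-v|\le1-\rho$, then $|\pi(w)-v|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a point $w$, obtain $\phi(w)\in Q$ by replacing each coordinate above $L/2$ with $L/2-\eta$, and each coordinate below $-L/2$ with $-L/2+\eta$. Put $\pi(w)=w$ if $w\in Q$. Otherwise let $\pi(w)$ be a vertex of $Q$ within $3\eps$ of $\phi(w)$, which exists by $\cD$.

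Suppose that two points differ by $\Delta$ in some coordinate, and that $\phi$ changes this coordinate for at least one of them. Then their images differ in this coordinate by at most $\max\{|\Delta|-\eta,\eta\}$. In particular, $\phi$ increases distances by at most $2\eta$. This proves (ii), and it proves (i) for steps of length at most $1-\rho/2$.

An escort step has length at most $1$, and both of its coordinates are at least $0.7$ in absolute value. If both endpoints are in $Q$, there is nothing to prove. Otherwise $\phi$ shortens one coordinate of the step by at least $\eta$, and does not lengthen the other. So $|\phi(w)-\phi(w')|\le1-\eta/2$, and (i) follows from $6\eps\le\eta/2$.
\end{proof}

\subsection{Catching the robber}

\begin{theorem}\label{thm:main}
Let $r\ge\log^8n$ and $G\in\RG$. With probability $1-O(n^{-2})$ we have $c(G)\le2$, and two cops can catch the robber within $O(1+\sqrt n/r)$ rounds.
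\end{theorem}

\begin{proof}
If $r>\sqrt n$, any vertex within $\sqrt n/4$ of the center of the original square is adjacent to all others, and such a vertex exists with probability $1-e^{-\Omega(n)}$. So assume that $r\le\sqrt n$, and work in the rescaled Poisson model. With probability at least $1-4n^{-3}$, the event of Lemma~\ref{lem:race} holds for all four directions $f_\pm$ that belong to $u_1$ and $u_2$. We assume that it does.

Virtual cop $i$ starts at a vertex within $\eps$ of $(3L/\gamma)u_i$. Wherever the robber starts in $Q$, each of his two leads is at least $2L\ge\xi$. So his offset $z_i$ lies in his wedge, and $\Psi_i(z_i)\le4L/\gamma$. He plays the strategy of Lemma~\ref{lem:bearing}. Real cop $i$ always stands at the image under $\pi$ of virtual cop $i$. By Lemma~\ref{lem:wall} these are legal moves in the graph induced by $\cP\cap Q$, and a real cop catches the robber as soon as a virtual cop traps her.

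Let $v$ be the robber's position, and define
\[
\Phi=\Psi_1(z_1)+\Psi_2(z_2)+\frac1{100}\ip v{u_1+u_2}.
\]
Consider a round in which she takes a step $s$ and is not trapped. If $s$ is helpful to at least one cop, the change in $\Phi$ is at most
\[
-\frac1{25}+3\gamma+\frac{\sqrt2}{100}<-10^{-3}.
\]
Otherwise the numbers $\ip s{u_1}$ and $\ip s{u_2}$ are both below $1/10$, and the sum of their squares exceeds $1/4$. Their sum is then at most $-1/4$, and the change in $\Phi$ is at most
\[
6\gamma-\frac1{400}<-10^{-3}.
\]
Initially $\Phi\le8L/\gamma+L$, and at all times $\Phi\ge-L$. So the robber is caught within $10^8L$ rounds. This is less than the $n/4$ rounds for which the strategies are defined.

The conclusion is a property of $\cP\cap Q$ alone. The event $|\cP\cap Q|=n$ has probability at least $1/(3\sqrt n)$, so after conditioning on it the failure probability is at most $12n^{-5/2}$.
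\end{proof}

\begin{remark}
The number of rounds is optimal up to a constant factor. Wherever two cops start, some corner of $Q$ is at distance at least $L/2$ from both, and the robber can wait at a vertex near that corner.
\end{remark}

\section{Conclusions and further work}\label{sec:conclusion}

Two cops catch a robber on a random geometric graph in the square as soon as the radius exceeds the connectivity threshold by a polylogarithmic factor. We close with three questions that our argument does not answer.

First, do two cops suffice when $r$ is a constant multiple of $\sqrt{\log n}$, or even as soon as the graph is connected? We did not try to optimize the exponent $8$. However, Lemma~\ref{lem:race} needs about $\log n$ disjoint cones inside a small angle, each wide enough to contain a front path. At the connectivity scale our estimates leave no room for so many, and a further idea seems to be needed.

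Secondly, we used the shape of the square in Lemma~\ref{lem:wall}, where it matters that no escort direction is parallel to a wall. In a disk every direction is tangent to the boundary somewhere. We expect Theorem~\ref{thm:main} to hold in every convex region, but we have not proved this.

Finally, what is the cop number at polylogarithmic degree in higher dimensions? In the plane, a cop who holds a bearing must keep his lead in just two directions, and the robber cannot switch from one to the other without turning around. In three dimensions these directions form a circle, and she can move along it gradually. Extending our strategy would require a way to escort her while she turns.

\end{document}
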